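# Abelian ideals of geodesic orbit manifolds: transitive centralizers and an octonionic exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikonorov proved that the Killing fields in an abelian ideal of the isometry algebra of a geodesic orbit manifold have constant length. We prove that any two such fields are invariant under a common transitive group of isometries. In particular, their flows consist of Clifford–Wolf translations. More generally, we determine exactly which subspaces of an abelian ideal have a transitive centralizer. The only obstruction comes from $G_2\subset SO(7)$, and it first occurs for three fields in dimension 14. The extremal example shows that Wolf's Homogeneity Conjecture fails for weakly symmetric spaces.

## 1. Introduction

Let $M=G/H$ carry an invariant Riemannian or Finsler metric, where $G$ is connected and acts effectively, and $H$ is the compact isotropy group of a point $o$. It is a *GO-space* if every geodesic is an orbit of a one-parameter subgroup of $G$. A Riemannian manifold is a *GO-manifold* if it is a GO-space for its full connected isometry group. We regard elements of $\mathfrak g$ as Killing fields.

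### Previous results

Let $\mathfrak a$ be an abelian ideal of $\mathfrak g$ for a GO-space.

- Nikonorov [N1, Theorem 1] proved in the Riemannian case that every $X\in\mathfrak a$ has constant length. Xu and Deng [XD] extended this to Finsler metrics.
- In the Riemannian case, an element of the nilradical has constant length exactly when it is central in the nilradical [N2].
- Xu and Nikonorov [XN] proved, without the GO hypothesis, that a bounded Killing field is the sum of an element of the centre of the nilradical and an element of a compact semisimple ideal.
- An, Yan, Zhang and Zhang [AYZZ, Lemma 2.3] proved, also for sub-Riemannian GO-spaces, that every $H$-invariant inner product on $\mathfrak a$ is $G$-invariant.

### New results

A subset $\mathfrak u\subset\mathfrak g$ has *transitive centralizer* if its centralizer $\mathfrak z(\mathfrak u)$ satisfies $\mathfrak z(\mathfrak u)+\mathfrak h=\mathfrak g$. Equivalently, a transitive subgroup of $G$ preserves every field in $\mathfrak u$.

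A field with transitive centralizer has constant length. Moreover, its entire flow consists of *Clifford–Wolf translations*, that is, isometries of constant displacement. Constant length alone does not imply this [BN].

**Theorem A.** *Let $G/H$ be a Riemannian or Finsler GO-space and $\mathfrak a\subset\mathfrak g$ an abelian ideal. Then $\mathrm{Ad}(G)X=\mathrm{Ad}(H)X$ for every $X\in\mathfrak a$. Hence $X$ has transitive centralizer, and $\exp X$ is a Clifford–Wolf translation for every $G$-invariant distance on $G/H$.*

The main theorem treats any number of fields, under exactly the hypotheses of [N1, Theorem 1].

**Theorem B.** *Let $M$ be a Riemannian GO-manifold, $\mathfrak g$ its Lie algebra of Killing fields, and $\mathfrak a\subset\mathfrak g$ an abelian ideal. There is a decomposition into ideals of $\mathfrak g$,*
$$\mathfrak a=\mathfrak a_0\oplus W_1\oplus\dots\oplus W_r,\qquad \dim W_i=7,\qquad 0\le 14r\le\dim M,$$
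*with the following properties.*

1. *On $W_1\oplus\dots\oplus W_r$, the algebra $\mathfrak g$ acts as $\mathfrak{so}(7)^r$ and $\mathfrak h$ acts as $\mathfrak g_2^{\,r}$.*
2. *A subspace $\mathfrak u\subset\mathfrak a$ has transitive centralizer if and only if its projection to each $W_i$ has dimension at most $2$.*

*In particular, any two fields in $\mathfrak a$ are invariant under a common transitive group of isometries. If $\dim M\le13$, one transitive group preserves every field in $\mathfrak a$.*

By [XN], if $\mathfrak g$ has no compact simple ideal, Theorem B covers all bounded Killing fields on $M$.

The numbers 2 and 13 are both optimal.

**Theorem C.** *There is a weakly symmetric, hence GO, metric on $M=S^7\times\mathbb R^7$ with the following properties.*

1. *The translations of $\mathbb R^7$ are Clifford–Wolf translations, and their generators form an abelian ideal of the full Killing algebra.*
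2. *No three-dimensional subspace of this ideal has transitive centralizer.*
3. *For a discrete subgroup $\Gamma\subset\mathbb R^7$, the quotient $\Gamma\backslash M$ is homogeneous if and only if $\operatorname{rank}\Gamma\le2$.*

Wolf's Homogeneity Conjecture asserts that a Riemannian quotient $\Gamma\backslash M$ of a simply connected homogeneous manifold is homogeneous whenever $\Gamma$ consists of Clifford–Wolf translations. Wolf [W, §15] posed the weakly symmetric and GO cases as open problems. The conjecture is now known to be false in general, and Yan and Zhang [YZ] recently gave normal homogeneous counterexamples. Theorem C answers the weakly symmetric case negatively, with $\Gamma=\mathbb Z^3$, or with $\Gamma=\mathbb Z^7$ and a compact quotient. I know of no earlier weakly symmetric counterexample.

### Sources of the methods

Theorem A is a GO analogue of the equality of invariants in Yakimova's criterion for commutative spaces [Y]. Its proof uses covectors, as does [AYZZ]. Lemma 1 extends Gordon's condition for GO nilmanifolds [G]. Principal isotropy tables have been used in GO theory before, for example in [CNN]. The coset space in Theorem C occurs, up to covering, in the classification in [Y].

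Theorem B uses two published classifications, stated in §3. Theorems A and C do not depend on them.

## 2. Proof of Theorem A and a first consequence

We first note that $\mathfrak a\cap\mathfrak h=0$. For $X$ in this intersection, $\operatorname{ad}X$ is semisimple and has square zero. So $X$ is central. Since it vanishes at $o$, it vanishes everywhere.

Let $F$ be the norm on $T_oM$, and put $p_v=d(F^2/2)_v\in T_o^*M$. Suppose that $\exp(tZ)o$ is a geodesic with initial velocity $v$. By Noether's theorem, $p_v\big((\mathrm{Ad}(\exp(-tZ))Y)(o)\big)$ is constant for every $Y\in\mathfrak g$. Thus
$$p_v([Z,Y](o))=0\qquad(Y\in\mathfrak g).\tag{1}$$

Fix $\mu\in\mathfrak a^*$ and let $\mathfrak g_\mu$ be its stabilizer. Given $Y\in\mathfrak g$, consider the $C^1$ function
$$\mathfrak a\to\mathbb R,\qquad X\mapsto \tfrac12F^2\big(Y(o)+X(o)\big)-\mu(X).$$
It tends to $+\infty$ at infinity, so it has a minimum at some $X_0$. For $v=(Y+X_0)(o)$ we obtain $p_v(X(o))=\mu(X)$ for all $X\in\mathfrak a$.

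Choose $Z\in\mathfrak g$ whose orbit through $o$ is the geodesic with velocity $v$, taking $Z=0$ if $v=0$. By (1), $\mu([Z,\mathfrak a])=0$, so $Z\in\mathfrak g_\mu$. Also $Y+X_0-Z\in\mathfrak h$, and $X_0\in\mathfrak g_\mu$ because $\mathfrak a$ is abelian. Hence $\mathfrak g=\mathfrak g_\mu+\mathfrak h$.

The compact orbit $H\mu$ is therefore open in the connected orbit $G\mu$, so the two coincide. It follows that any $H$-invariant inner product on $\mathfrak a^*$ is $G$-invariant. Thus $\mathfrak a\cong\mathfrak a^*$ as $G$-modules, and the orbits of $G$ and $H$ coincide on $\mathfrak a$ too.

Consequently $G=Z_G(X)H$ for $X\in\mathfrak a$. For $z\in Z_G(X)$ and any invariant distance, $d(zo,\exp(X)zo)=d(o,\exp(X)o)$. This proves Theorem A. ∎

From now on all metrics are Riemannian. By Theorem A, the functions $\langle X,Y\rangle$ for $X,Y\in\mathfrak a$ are constant and define a $G$-invariant inner product on $\mathfrak a$. Constant length gives $\nabla_XX=0$. Since $\mathfrak a$ is abelian, polarization gives $\nabla_XY=0$ for $X,Y\in\mathfrak a$.

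Put $\mathfrak b=\mathfrak a(o)^\perp\subset T_oM$ and $J_X=(\nabla X)_o$. Then $J_X$ vanishes on $\mathfrak a(o)$, and
$$J:\mathfrak a\to\mathfrak{so}(\mathfrak b)$$
is $H$-equivariant. The isotropy action of $D\in\mathfrak h$ is $D\cdot v=-\nabla_vD$. Write $\mathfrak h_X=\mathfrak h\cap\mathfrak z(X)$.

**Lemma 1.** *For all $X\in\mathfrak a$ and $v\in\mathfrak b$, we have $J_Xv\in\mathfrak h_X\cdot v$. In particular, $J_X$ preserves every $\mathfrak h$-submodule of $\mathfrak b$.*

*Proof.* For $t=1,2$, choose $Z_t\in\mathfrak g$ generating the geodesic with initial velocity $v+tX(o)$. Equation (1) gives $\langle X,[Z_t,\mathfrak a]\rangle=0$. By invariance of the inner product, $[Z_t,X]=0$. At $o$ we therefore have
$$0=\nabla_{Z_t}Z_t=\nabla_vZ_t+t\nabla_XZ_t=\nabla_vZ_t+t\nabla_{Z_t}X=\nabla_vZ_t+tJ_Xv.$$
The field $D=Z_2-Z_1-X$ lies in $\mathfrak h_X$ and satisfies $D\cdot v=2J_Xv$. ∎

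## 3. Three lemmas on representations

Lie algebras in this section are compact, and modules are real and orthogonal unless complexified. For a simple ideal $\mathfrak s$, we denote the projection onto $\mathfrak s$ by $\pi_{\mathfrak s}$. We often use that an irreducible module is isotypic when restricted to an ideal.

We need the following two classifications.

**(O)** (Onishchik [O].) Up to automorphisms and order, the decompositions of a compact simple Lie algebra as a sum of two proper subalgebras are:

- $\mathfrak{su}(2n)=\mathfrak{sp}(n)+\mathfrak t$ for $n\ge2$, with $\mathfrak t=\mathfrak{su}(2n-1)$ or $\mathfrak u(2n-1)$;
- $\mathfrak{so}(7)=\mathfrak g_2+\mathfrak t$, with $\mathfrak t=\mathfrak{so}(6)$, $\mathfrak{so}(5)$ or $\mathfrak{so}(5)\oplus\mathfrak{so}(2)$;
- $\mathfrak{so}(m)=\mathfrak{so}(m-1)+\mathfrak t$ for $m\ge8$, with $\mathfrak t$ one of the following: $\mathfrak{su}(n)$ or $\mathfrak u(n)$ for $m=2n$; $\mathfrak{sp}(n)$, $\mathfrak{sp}(n)\oplus\mathfrak u(1)$ or $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$ for $m=4n$; $\mathfrak{spin}(7)$ for $m=8$; $\mathfrak{spin}(9)$ for $m=16$.

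Each summand in this list has exactly one simple ideal of rank at least 2.

**(H)** (From the principal isotropy tables of Hsiang and Hsiang [HH]; see also [CNN].) Let $\mathfrak s$ be $\mathfrak{su}(2n)$ with $n\ge 2$, $\mathfrak{so}(2n)$ with $n\ge4$, or $\mathfrak{so}(7)$. Suppose the principal isotropy algebra of a nontrivial irreducible $\mathfrak s$-module $E$ has a simple ideal of rank at least 2. Then, up to automorphisms, $(\mathfrak s,E)$ is one of
$$(\mathfrak{so}(m),\mathbb R^m),\quad(\mathfrak{su}(2n),\mathbb C^{2n}),\quad(\mathfrak{so}(7),\mathbb R^8),\quad(\mathfrak{so}(10),\mathbb C^{16}).$$
The first case includes $\mathfrak{so}(6)=\mathfrak{su}(4)$. In the last case the principal isotropy algebra is $\mathfrak{su}(4)$.

**Lemma 2.** *Let $\mathfrak k\subset\mathfrak l$, let $U$ be an $\mathfrak l$-module irreducible under $\mathfrak k$, and let $\mathfrak q$ be a simple ideal of $\mathfrak k$. At most one simple ideal $\mathfrak s$ of $\mathfrak l$ acts nontrivially on $U$ and has $\pi_{\mathfrak s}(\mathfrak q)\ne0$.*

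*Proof.* Otherwise $U_{\mathbb C}$ contains, as a $\mathfrak q$-submodule, a tensor product of two or more nontrivial irreducible modules. By Weyl's dimension formula, this product is larger than its Cartan component. Its other constituents have strictly shorter highest weights. But $U$ is $\mathfrak q$-isotypic, so any two constituents of $U_{\mathbb C}$ are isomorphic or dual. This is a contradiction. ∎

**Lemma 3.** *Let $\mathfrak s$ be simple, $\mathfrak t\subsetneq\mathfrak s$ a subalgebra, and $U$ an $\mathfrak s$-module such that*
$$\mathfrak s v\subset\mathfrak t v+\operatorname{End}_{\mathfrak s}(U)v\qquad\text{for all }v\in U.$$
*Let $E\subset U$ be a nontrivial irreducible submodule. Then either $(\mathfrak s,E)=(\mathfrak{sp}(1),\mathbb H)$ or, up to automorphisms, one of the following holds:*

- (a) *$(\mathfrak s,E)=(\mathfrak{so}(m),\mathbb R^m)$, where $m=7$ or $m\ge6$ is even, and $\mathfrak t+\mathfrak{so}(m-1)=\mathfrak s$, so that $\mathfrak t$ is transitive on the unit sphere;*
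- (b) *$(\mathfrak s,E)=(\mathfrak{su}(2n),\mathbb C^{2n})$ with $n\ge2$, and $\mathfrak t=\mathfrak{sp}(n)$;*
- (c) *$(\mathfrak s,E)=(\mathfrak{so}(7),\mathbb R^8)$, and $\mathfrak t=\mathfrak{so}(6)$, $\mathfrak{so}(5)$ or $\mathfrak{so}(5)\oplus\mathfrak{so}(2)$.*

*Proof.* Put $\mathbb F=\operatorname{End}_{\mathfrak s}(E)\in\{\mathbb R,\mathbb C,\mathbb H\}$. For $0\neq v\in E$, define the subalgebra
$$\mathfrak s^v=\{Y\in\mathfrak s:Yv\in\mathbb Fv\}.$$
Projecting the hypothesis orthogonally to $E$ gives $\mathfrak s=\mathfrak t+\mathfrak s^v$. If $\mathfrak s^v=\mathfrak s$ for some $v\neq0$, then $E=\mathbb Fv$, which forces $(\mathfrak s,E)=(\mathfrak{sp}(1),\mathbb H)$.

Otherwise take $v$ on a principal orbit. By (O), $\mathfrak s^v$ has a simple ideal of rank at least 2. This ideal kills $v$, because it preserves $\mathbb Fv$ and $\dim\mathbb Fv\le4$. So (H) applies.

The pair $(\mathfrak{so}(10),\mathbb C^{16})$ is impossible, since by (O) the ideal would be $\mathfrak{so}(9)$ or $\mathfrak{su}(5)$. In the other three cases $\mathfrak s^v$ is $\mathfrak{so}(m-1)$, $\mathfrak u(2n-1)$ or $\mathfrak g_2$, respectively, and (O) gives $\mathfrak t$. ∎

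In cases (a)–(c), let $\mathfrak q$ be the unique simple ideal of $\mathfrak t$ of rank at least 2. Then $E|_{\mathfrak q}$ is the irreducible module $E_{\mathfrak q}$ in the table below. As a $\mathfrak q$-module, $\mathfrak s/\mathfrak t$ is the sum of a trivial module of dimension at most 3 and at most $j_{\mathfrak q}$ copies of the irreducible module $R_{\mathfrak q}$.

| $\mathfrak q$ | $E_{\mathfrak q}$ | $R_{\mathfrak q}$ | $j_{\mathfrak q}$ |
|---|---|---|---|
| $\mathfrak{su}(n)$, $n\ge3$, $n\ne4$ | $\mathbb C^n$ | $\Lambda^2\mathbb C^n$ | 1 |
| $\mathfrak{su}(4)$ | $\mathbb C^4$ | $\mathbb R^6$ | 2 |
| $\mathfrak{sp}(n)$, $n\ge2$ | $\mathbb H^n$ | $\Lambda_0^2:=\mathfrak{su}(2n)/\mathfrak{sp}(n)$ | 3 |
| $\mathfrak g_2$ | $\mathbb R^7$ | $\mathbb R^7$ | 1 |
| $\mathfrak{so}(7)$ | $\mathbb R^8$ | $\mathbb R^7$ | 1 |
| $\mathfrak{so}(9)$ | $\mathbb R^{16}$ | $\Lambda^3\mathbb R^9$ | 1 |

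The table follows from the standard decompositions
$$\mathfrak{so}(2n)=\mathfrak u(n)\oplus\Lambda^2\mathbb C^n,\qquad \mathfrak{so}(4n)=\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)\oplus(\Lambda_0^2\otimes\mathbb R^3),$$
$$\mathfrak{so}(7)=\mathfrak g_2\oplus\mathbb R^7=\mathfrak{so}(6)\oplus\mathbb R^6=\mathfrak{so}(5)\oplus\mathfrak{so}(2)\oplus(\mathbb R^5\otimes\mathbb R^2),$$
$$\mathfrak{so}(8)=\mathfrak{spin}(7)\oplus\mathbb R^7,\qquad\mathfrak{so}(16)=\mathfrak{spin}(9)\oplus\Lambda^3\mathbb R^9.$$
The module $R_{\mathfrak q}$ has complex type in the first row and real type in the others. Neither $E_{\mathfrak q}$ nor $R_{\mathfrak q}$ is ever the adjoint module. As real modules, $E_{\mathfrak q}\cong R_{\mathfrak q}$ only for $\mathfrak{su}(3)$ and $\mathfrak g_2$.

**Lemma 4.** *Let a compact connected group $K$ act irreducibly on $V$ and on $W$. Let $J:W\to\mathfrak{so}(V)$ be a nonzero equivariant linear map with $J_Xv\in\mathfrak k v$ for all $X$ and $v$. If $\dim W>3$, then exactly one simple ideal $\mathfrak q\subset\mathfrak k$ of rank at least $2$ acts nontrivially on $W$, and one of the following holds:*

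- *$W$ is the adjoint module of $\mathfrak q$;*
- *$\mathfrak q$ is in the table, $W|_{\mathfrak q}$ is a sum of at most $j_{\mathfrak q}$ copies of $R_{\mathfrak q}$, and $V|_{\mathfrak q}$ is a sum of copies of $E_{\mathfrak q}$.*

*In particular, $\operatorname{End}_{\mathfrak q}(W)$ is $\mathbb C$ or $M_j(\mathbb R)$ with $j\le3$.*

*Proof.* The orthogonal transformations preserving each $K$-orbit in $V$ form a compact group. Its Lie algebra is
$$\widehat{\mathfrak k}=\{A\in\mathfrak{so}(V):Av\in\mathfrak k v\text{ for all }v\}.$$
This contains the image of $\mathfrak k$ and also $J(W)\cong W$. Since $W$ is nontrivial, it embeds as a $\mathfrak k$-module in a simple ideal $\mathfrak s$ of $\widehat{\mathfrak k}$.

Put $\mathfrak t=\pi_{\mathfrak s}(\mathfrak k)$. Then $\mathfrak k$ acts on $W$ through $\mathfrak t$, and $W$ embeds in $\mathfrak t$ or in $\mathfrak s/\mathfrak t$. In the first case $W$ is the adjoint module of a simple ideal.

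In the second case $\mathfrak t\ne\mathfrak s$, and $\mathfrak s v\subset\mathfrak k v\subset\mathfrak t v+\operatorname{End}_{\mathfrak s}(V)v$ for all $v$. Also $\mathfrak s\ne\mathfrak{sp}(1)$, because $\dim W>3$. Lemma 3 and the table give the description of $W$. By Lemma 2, $\mathfrak q$ acts on $V$ only through $\mathfrak s$, which gives the description of $V$. ∎

## 4. The action on an abelian ideal

In this section $G/H$ is a Riemannian GO-space, and $\mathfrak a$ is an abelian ideal **containing no nonzero parallel field**. Let $\mathfrak k\subset\mathfrak l\subset\mathfrak{so}(\mathfrak a)$ be the images of $\mathfrak h\subset\mathfrak g$. We identify simple ideals of $\mathfrak k$ with the corresponding ideals of $\mathfrak h$. Theorem A gives
$$\mathfrak lX=\mathfrak kX\qquad(X\in\mathfrak a).\tag{2}$$

In particular, $\mathfrak h$ and $\mathfrak g$ have the same submodules in $\mathfrak a$. The kernel of $J$ is thus $G$-invariant, so it consists of parallel fields and is zero.

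Given an irreducible $W\subset\mathfrak a$, choose an irreducible $\mathfrak h$-submodule $V\subset\mathfrak b$ on which $J(W)$ is nonzero. By Lemma 1, Lemma 4 applies to $V$, $W$ and the identity component of $H$. We record one consequence.

**(∗)** *No ideal $\mathfrak{sp}(1)$ of $\mathfrak k$ or of $\mathfrak l$ acts on $W$ as a sum of copies of $\mathbb H$.*

Indeed, in that case $\dim W>3$, and the ideal would commute with the algebra $\mathfrak q$ of Lemma 4. This would give a unital embedding of $\mathbb H$ in $\mathbb C$ or in $M_j(\mathbb R)$ with $j\le3$, which is impossible.

The next lemma excludes the coincidence $E_{\mathfrak{su}(3)}\cong R_{\mathfrak{su}(3)}$, using the closedness of the forms $dX^\flat$.

**Lemma 5.** *There is no six-dimensional submodule $W\subset\mathfrak a$ on which $\mathfrak g$ acts as $\mathfrak{so}(6)$ and $\mathfrak h$ acts as $\mathfrak{su}(3)$ or $\mathfrak u(3)$.*

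*Proof.* Suppose there is one. Let $\rho:\mathfrak g\to\mathfrak{so}(W)$ be the action, and let $\mathfrak q\cong\mathfrak{su}(3)$ be the simple ideal of $\mathfrak h$ acting nontrivially on $W$.

Let $\mathcal N$ be the common kernel of the closed forms $\omega_X=dX^\flat=2\langle\nabla X,\cdot\rangle$ for $X\in W$. It is a $G$-invariant integrable distribution. Both the $\mathfrak g$-action and the forms $\omega_X$ descend to the local leaf space. The isotropy algebra there is
$$\mathfrak p=\{Y\in\mathfrak g:Y(o)\in\mathcal N_o\}\supset\mathfrak h.$$
It acts on $\mathfrak g/\mathfrak p\cong\mathfrak b':=\mathcal N_o^\perp\subset\mathfrak b$.

This action is skew-symmetric, as in [N1, Lemma 2]. To see this, let $v\in\mathfrak b'$ and choose $Z$ generating the geodesic with velocity $v$. Then (1) gives $\langle[Y,Z](o),v\rangle=0$ for $Y\in\mathfrak p$.

Since $\mathcal L_Y\omega_X=\omega_{[Y,X]}$, the injection $J:W\to\mathfrak{so}(\mathfrak b')$ is $\mathfrak p$-equivariant. By the definition of $\mathfrak b'$, the space $J(W)$ is nonzero on every nonzero $\mathfrak h$-submodule of $\mathfrak b'$. Lemma 4 therefore shows that
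$$\mathfrak b'|_{\mathfrak q}\text{ is a sum of copies of }\mathbb C^3.\tag{3}$$

The $\mathfrak p$-module $\mathfrak{so}(W)/\rho(\mathfrak p)$ is a quotient of $\mathfrak b'$, so it has no nonzero $\mathfrak q$-fixed vector. Since $\mathfrak{so}(6)/\mathfrak{su}(3)\cong\mathbb R\oplus\mathbb C^3$, the algebra $\rho(\mathfrak p)$ is $\mathfrak u(3)$ or $\mathfrak{so}(6)$.

*Case $\rho(\mathfrak p)=\mathfrak u(3)$.* Then $\mathfrak b'$ contains a $\mathfrak p$-submodule $V\cong\Lambda^2_{\mathbb C}W$, and $J$ embeds $W$ in $\mathfrak{so}(V)$. Choose $Y\in\mathfrak p$ acting on $W$ as multiplication by $i$. Its eigenvalues on $V$ are $\pm2i$, so its eigenvalues on $\mathfrak{so}(V)$ lie in $\{0,\pm4i\}$. This is a contradiction.

*Case $\rho(\mathfrak p)=\mathfrak{so}(6)$.* Let $P\subset SO(\mathfrak b')$ be the closure of the connected group generated by $\mathfrak p$. It acts on $J(W)\cong W$ as $SO(6)$. Let $\mathfrak s\cong\mathfrak{su}(4)$ be the corresponding simple ideal of its Lie algebra.

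Apply Lemma 4 to $P$, $W$ and an irreducible $P$-submodule $V\subset\mathfrak b'$. It shows that $V|_{\mathfrak s}$ is a sum of copies of $\mathbb C^4$. Thus $V_{\mathbb C}$ contains a submodule $\mathbb C^4\otimes U$ with $U\neq0$, where $\mathfrak s$ acts on the first factor and its complementary ideal acts on the second.

As a $\mathfrak q$-module, this submodule is $U\oplus(\mathbb C^3\otimes U)$. By (3), $U$ contains $\mathbb C^3$ or its dual. Then $\mathbb C^3\otimes U$ has an irreducible constituent of dimension 6 or 8, contradicting (3). ∎

**Proposition 6.** *There are decompositions*
$$\mathfrak a=W_0\oplus W_1\oplus\dots\oplus W_r,\qquad\mathfrak l=\mathfrak l_0\oplus\mathfrak{so}(7)^r,\qquad\mathfrak k=\mathfrak k_0\oplus\mathfrak g_2^{\,r},$$
*with $[\mathfrak l_0,\mathfrak l_0]\subset\mathfrak k_0\subset\mathfrak l_0\subset\mathfrak{so}(W_0)$. For $i\ge1$ we have $\dim W_i=7$, and the $i$-th copy of $\mathfrak{so}(7)$ is $\mathfrak{so}(W_i)$ and contains the $i$-th copy of $\mathfrak g_2$.*

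*Proof.* **Step 1.** *Let $\mathfrak s$ be a simple ideal of $\mathfrak l$ with $\mathfrak t=\pi_{\mathfrak s}(\mathfrak k)\ne\mathfrak s$. Then $(\mathfrak s,\mathfrak t)=(\mathfrak{so}(7),\mathfrak g_2)$. Every irreducible $W\subset\mathfrak a$ on which $\mathfrak s$ acts nontrivially is $\mathbb R^7$, and the ideal complementary to $\mathfrak s$ acts trivially on it.*

By (2), Lemma 3 applies to $\mathfrak s$, $\mathfrak t$ and $W$. By (∗), one of (a)–(c) holds. Let $\mathfrak q$ be the simple ideal of $\mathfrak k$ mapping onto the simple ideal of $\mathfrak t$ of rank at least 2. By Lemma 2, $W|_{\mathfrak q}$ is a sum of copies of $E_{\mathfrak q}$.

Lemma 4 now forces $E_{\mathfrak q}\cong R_{\mathfrak q}$. So $\mathfrak q$ is $\mathfrak{su}(3)$ or $\mathfrak g_2$, and $W$ is $\mathfrak q$-irreducible because $j_{\mathfrak q}=1$. These algebras arise only in case (a), so $\mathfrak s$ acts as all of $\mathfrak{so}(W)$. Its complementary ideal commutes with $\mathfrak{so}(W)$ and hence acts trivially. Lemma 5 excludes $\mathfrak{su}(3)$.

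**Step 2.** *Every simple ideal $\mathfrak q$ of $\mathfrak k$ lies in a single simple ideal of $\mathfrak l$.*

Suppose that $\mathfrak q$ projects nontrivially to distinct simple ideals $\mathfrak s_1$ and $\mathfrak s_2$. Choose irreducible modules $U_i\subset\mathfrak a$ on which $\mathfrak s_i$ acts nontrivially. By Lemma 2, $\mathfrak q$ acts on $U_i$ through $\mathfrak s_i$, and $\mathfrak s_1U_2=\mathfrak s_2U_1=0$.

Choose irreducible $\mathfrak q$-submodules $E_i\subset U_i$; they are nontrivial. Fix $0\ne X_2\in E_2$ and put
$$\mathfrak t=\{Y\in\mathfrak q:YX_2\in\operatorname{End}_{\mathfrak q}(E_2)X_2\}.$$
By (∗) and the first paragraph of the proof of Lemma 3, this is a proper subalgebra of $\mathfrak q$.

For $Y\in\mathfrak q$ and $X_1\in U_1$, equation (2) gives $D\in\mathfrak k$ with
$$YX_1=\pi_{\mathfrak s_1}(Y)(X_1+X_2)=D(X_1+X_2).$$
Thus $DX_1=YX_1$ and $DX_2=0$. Write $D=D_{\mathfrak q}+D'$, with $D_{\mathfrak q}\in\mathfrak q$ and $D'$ commuting with $\mathfrak q$. Projecting $DX_2=0$ to $E_2$ shows that $D_{\mathfrak q}\in\mathfrak t$. Therefore
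$$\mathfrak qX_1\subset\mathfrak tX_1+\operatorname{End}_{\mathfrak q}(U_1)X_1\qquad(X_1\in U_1).$$

By Lemma 3 and (∗), the triple $(\mathfrak q,E_1,\mathfrak t)$ is as in (a)–(c). By symmetry, the pair $(\mathfrak q,E_2)$ also occurs there. On the other hand, Lemma 4 says that each $E_i$ is adjoint or is $R_{\mathfrak q}$.

Comparing the two lists leaves only $\mathfrak q=\mathfrak{so}(m)$ and $E_1\cong E_2\cong\mathbb R^m$, with $m=6$ or $7$. But then $\mathfrak t$ is the stabilizer of $X_2$, so it fixes a nonzero vector of $E_1$. This contradicts the transitivity in (a).

**Step 3.** *For $\mathfrak s$ as in Step 1, the module $\mathbb R^7$ occurs only once in $\mathfrak a$.*

Suppose $W$ and $W'$ are two orthogonal copies. The algebra $\mathfrak h$ acts on both through the same ideal $\mathfrak q\cong\mathfrak g_2$. Choose an irreducible $\mathfrak h$-submodule $V\subset\mathfrak b$ on which $J(W)$ is nonzero.

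By Lemma 4, $V=\mathbb R^7\otimes U$, with $\mathfrak q$ acting on the first factor and its complementary ideal on the second. Up to scale, the cross product is the only $\mathfrak g_2$-equivariant map $\mathbb R^7\otimes\mathbb R^7\to\mathbb R^7$. Hence there is a nonzero $A\in\operatorname{End}(U)$ such that
$$J_X(e\otimes u)=(X\times e)\otimes Au\qquad(X\in W).$$

Let $X\in W$ and $X'\in W'$ correspond to orthonormal vectors $e_1,e_2\in\mathbb R^7$. Take $v=e_2\otimes u$ with $Au\ne0$. Since $\mathfrak h_{X\pm X'}=\mathfrak h_X\cap\mathfrak h_{X'}$, Lemma 1 gives
$$J_Xv=\tfrac12(J_{X+X'}+J_{X-X'})v\in\mathfrak h_{X'}\cdot v\subset e_2\otimes U.$$
This contradicts $J_Xv=(e_1\times e_2)\otimes Au$.

**Conclusion.** By Steps 1 and 2, each simple ideal $\mathfrak s$ of $\mathfrak l$ either lies in $\mathfrak k$, or is $\mathfrak{so}(7)$ with $\pi_{\mathfrak s}(\mathfrak k)=\mathfrak s\cap\mathfrak k=\mathfrak g_2$. Let $\mathfrak l_0$ be the sum of the centre and the ideals of the first kind. Steps 1 and 3 give the decomposition of $\mathfrak a$. ∎

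## 5. Proof of Theorem B

Now $G$ is the full connected isometry group of $M$.

**Removing parallel fields.** Write the universal cover as $\mathbb R^k\times M'$, where $M'$ has no Euclidean de Rham factor. Its isometry group is the product of the isometry groups of the two factors. The algebra $\mathfrak g$ consists of the Killing fields invariant under the deck group, so it splits accordingly as $\mathfrak g=\mathfrak g_E\oplus\mathfrak g'$.

The Euclidean components of deck transformations commute with a transitive group. They therefore have constant displacement and are translations. So $\mathfrak g_E$ contains the algebra $\mathfrak e$ of all parallel fields, and $\mathfrak g_E\subset\mathfrak e+\mathfrak h$.

Write $\mathfrak a=(\mathfrak a\cap\mathfrak e)\oplus\mathfrak a'$ as an orthogonal sum of ideals. A Euclidean Killing field of constant length is parallel, so $[\mathfrak g_E,\mathfrak a']\subset\mathfrak g_E\cap\mathfrak a'=0$. If $\mathfrak u'$ is the projection of $\mathfrak u\subset\mathfrak a$ to $\mathfrak a'$, then
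$$\mathfrak z(\mathfrak u)\subset\mathfrak z(\mathfrak u')=\mathfrak g_E\oplus\big(\mathfrak g'\cap\mathfrak z(\mathfrak u')\big)\subset\mathfrak z(\mathfrak u)+\mathfrak h.$$
Thus $\mathfrak u$ has transitive centralizer exactly when $\mathfrak u'$ does. We include $\mathfrak a\cap\mathfrak e$ in $\mathfrak a_0$, and may assume from now on that $\mathfrak a=\mathfrak a'$. Proposition 6 then applies.

**The centre of $\mathfrak l$ lies in $\mathfrak k$.** Let $\zeta$ be central in $\mathfrak l$. It is fixed by the connected group $G$. The natural map $T_oM=\mathfrak g/\mathfrak h\to\mathfrak l/\mathfrak k$ is an $H$-equivariant surjection. Since $H$ is compact, the class of $\zeta$ has an $H$-fixed preimage. This preimage extends to a $G$-invariant vector field $\xi$.

Every geodesic $\gamma$ is an orbit, so $\langle\xi,\dot\gamma\rangle$ is constant along it. Hence $\xi$ is a Killing field. It belongs to $\mathfrak g$ and is central there, so it maps to zero in $\mathfrak l$. Thus $\zeta\in\mathfrak k$, and so $\mathfrak k_0=\mathfrak l_0$.

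**The criterion.** Let $\mathfrak l_{\mathfrak u}\subset\mathfrak l$ be the subalgebra annihilating $\mathfrak u$. Then $\mathfrak z(\mathfrak u)+\mathfrak h=\mathfrak g$ if and only if $\mathfrak l_{\mathfrak u}+\mathfrak k=\mathfrak l$.

Let $d_i$ be the dimension of the projection of $\mathfrak u$ to $W_i$. Then $\mathfrak l_{\mathfrak u}$ is the direct sum of a subalgebra of $\mathfrak l_0$ and the algebras $\mathfrak{so}(7-d_i)$. The condition becomes
$$\mathfrak{so}(7-d_i)+\mathfrak g_2=\mathfrak{so}(7)\qquad(1\le i\le r).$$
This holds for $d_i\le2$, because $G_2$ is transitive on orthonormal pairs in $\mathbb R^7$. It fails for $d_i\ge3$, because $6+14<21$.

Finally, $\mathfrak a\oplus\mathfrak h$ lies in the kernel of $\mathfrak g\to\mathfrak l/\mathfrak k$. Hence $\dim M\ge\dim\mathfrak a+7r\ge14r$. ∎

## 6. Proof of Theorem C

**The metric.** Let $L_1,\dots,L_7$ be the left multiplications by an orthonormal basis of the imaginary octonions. They are anticommuting orthogonal complex structures on $\mathbb R^8$. Define one-forms on the unit sphere by $\theta_i(v)=\langle L_ix,v\rangle$ for $v\in T_xS^7$. Give $M=S^7\times\mathbb R^7$ the metric
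$$ds^2=ds^2_{S^7}+\sum_{i=1}^7(dy_i+\theta_i)^2.$$

The form $\theta=(\theta_i)$ is equivariant for the spin action of $\mathrm{Spin}(7)$ on $S^7$ and its vector action on $\mathbb R^7$. So $\mathrm{Spin}(7)\ltimes\mathbb R^7$ acts transitively by isometries. Its isotropy group is $G_2$, with isotropy module $\mathbb R^7\oplus\mathbb R^7$.

Since $G_2$ is transitive on orthonormal pairs, for each plane in $\mathbb R^7$ some element of $G_2$ acts on it as $-1$. Every tangent vector of $M$ is therefore reversed by an isometry fixing its base point. Thus $M$ is weakly symmetric, and it is a GO-manifold by [BKV].

**Proof of (1).** Let $\mathfrak g$ be the full Killing algebra, and let $\mathfrak a$ be the span of the unit fields $X_i=\partial/\partial y_i$. Let $\mathfrak c\supset\mathfrak a$ be the ideal of Killing fields of bounded length. The isometry group preserves the supremum norm on $\mathfrak c$, and hence preserves an inner product on $\mathfrak c$.

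The image of $\mathfrak{spin}(7)\ltimes\mathfrak a$ in $\mathfrak{so}(\mathfrak c)$ is reductive, so the image of $\mathfrak a$ is central in it. Since $\mathfrak a=[\mathfrak{spin}(7),\mathfrak a]$, that image is zero. So $\mathfrak a$ lies in the centre $\mathfrak c_0$ of $\mathfrak c$, which is an abelian ideal of $\mathfrak g$.

By §2, evaluation embeds $\mathfrak c_0$ in $T_oM$ as a $G_2$-module. Its dimension is therefore 7 or 14. In the second case $M$ would have a frame of commuting Killing fields and would be flat. This is impossible, since $M$ is complete, simply connected and not contractible.

Hence $\mathfrak a=\mathfrak c_0$ is an ideal of $\mathfrak g$. By Theorem A, all translations of $\mathbb R^7$ are Clifford–Wolf translations.

**Proof of (2).** After applying an element of $\mathrm{Spin}(7)$, we may assume the subspace is spanned by $X_1,X_2,X_3$. We have $dX_i^\flat=d\theta_i=2\langle L_i\,\cdot,\cdot\rangle$. So $\nabla X_i$ vanishes in the $\mathbb R^7$-directions. On their orthogonal complement, identified with $x^\perp$, it equals $\Pi L_i\Pi$, where $\Pi=1-xx^{T}$.

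The operator $T=L_1L_2L_3$ is a symmetric involution. It anticommutes with $L_4$, so it is traceless. Using $\langle L_ix,x\rangle=0$, we obtain
$$\operatorname{tr}(\nabla X_1\circ\nabla X_2\circ\nabla X_3)=\operatorname{tr}(\Pi L_1\Pi L_2\Pi L_3)=-3\langle Tx,x\rangle.$$
This function takes both values $3$ and $-3$. It is invariant under every isometry preserving $X_1$, $X_2$ and $X_3$. Such isometries cannot act transitively.

**Proof of (3).** The Killing fields of $\Gamma\backslash M$ are the $\Gamma$-invariant elements of $\mathfrak g$. For $X\in\mathfrak a$ we have $(\operatorname{ad}X)^2=0$. So a Killing field is invariant under $\exp X$ exactly when it commutes with $X$. Thus $\Gamma\backslash M$ is homogeneous exactly when the linear span of $\Gamma$ has transitive centralizer.

By (2), this fails when $\operatorname{rank}\Gamma\ge3$. When $\operatorname{rank}\Gamma\le2$, the centralizer contains a subgroup $\mathrm{Spin}(5)\ltimes\mathbb R^7$. This subgroup is transitive, because $\mathrm{Spin}(5)=Sp(2)$ is transitive on $S^7$. ∎
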